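# A short proof that $\mathcal C(\mathfrak g,k)$ has a split form over the real cyclotomic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galindo proved that the quantum group fusion category $\mathcal C(\mathfrak g,k)$ has a split form over $\mathbb Q(\zeta+\zeta^{-1})$, where $\zeta$ is the quantum parameter. His proof uses the quasi-$R$-matrix, its integrality, and Galois descent for tensor categories. We give an elementary proof that uses none of these. We show that the divided-power quantum group itself, as a Hopf algebra, is defined over $\mathbb Q(\zeta+\zeta^{-1})$, together with all its Weyl modules. The theorem then follows by linear algebra.

## 1. Introduction

A fusion category over a field $\mathbb K$ is *split* if every simple object has endomorphism algebra $\mathbb K$. For $\mathbb K\subset\mathbb C$, a *split $\mathbb K$-form* of a complex fusion category $\mathcal C$ is a split fusion category $\mathcal C_{\mathbb K}$ over $\mathbb K$ with a tensor equivalence $\mathcal C_{\mathbb K}\otimes_{\mathbb K}\mathbb C\simeq\mathcal C$. Such a form gives bases of the fusion spaces in which all $F$-symbols lie in $\mathbb K$.

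Let $\mathfrak g$ be a complex simple Lie algebra with dual Coxeter number $h^\vee$ and lacing number $r^\vee\in\{1,2,3\}$. Let $k\geq1$ be an integer, and put
$$
\zeta=\exp\Big(\frac{\pi i}{r^\vee(k+h^\vee)}\Big),\qquad
\mathbb L=\mathbb Q(\zeta),\qquad
\mathbb K=\mathbb Q(\zeta+\zeta^{-1}).
$$
Let $U_\zeta$ be Lusztig's divided-power quantum group over $\mathbb C$ for the simply connected root datum. Let $\mathcal C(\mathfrak g,k)$ be the semisimplification of its category of tilting modules.

**Theorem 1** (Galindo [G, Theorem 3.7 and Corollary 3.8]). *For every $\mathfrak g$ and every $k\geq 1$, the fusion category $\mathcal C(\mathfrak g,k)$ and all its Galois conjugates have split forms over $\mathbb K$. In particular, they have split real forms.*

### Previous work

To our knowledge, the proof in [G] is the only one. It starts from Lusztig's bar involution, which does not respect the coproduct. The defect is corrected by the quasi-$R$-matrix, which is specialized at $\zeta$ using an integrality theorem from the theory of canonical bases. The resulting tensor functor is carried to an $\mathbb L$-form of the semisimplification. One then applies a framed version of the Etingof–Gelaki descent theory [EG].

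Independently, Buican, Huston and Pachos [BHP] obtained real $F$-symbols for those $\mathcal C(\mathfrak g,k)$ in which every simple object is self-dual. An approach over $\mathbb R$ through the KZ equation, suggested by Etingof, is outlined but not carried out in [G, Remark 3.12].

### What is new

We replace the bar involution by an involution that respects the coproduct. Only vector spaces then need to be descended, and we obtain a result that holds before semisimplification.

**Theorem 2.** *There is a Hopf algebra $H$ over $\mathbb K$ with $H\otimes_{\mathbb K}\mathbb C=U_\zeta$, such that every Weyl module of $U_\zeta$ is the complexification of an $H$-module.*

Section 3 proves Theorem 2, and Section 4 deduces Theorem 1. These two steps are the contribution of this note. They are uniform in $\mathfrak g$ and $k$, and they use no result of [G].

The ingredients have familiar relatives. Hopf automorphisms that invert the quantum parameter are known; see for example [HL, Proposition 3.2]. Combining $E\leftrightarrow F$ with the diagram automorphism $-w_0$, so as to act on each simple module by exchanging highest and lowest weight vectors, is the idea behind the Lusztig–Schützenberger involution ([L, 21.1.2], [HK]). That involution is linear and reverses the coproduct, whereas ours is semilinear and preserves it. The automorphism $-w_0$ plays the role that charge conjugation plays in [BHP]. Finally, we determine a sign using the principal $\mathfrak{sl}_2$ [K], as in the classical computation of Frobenius–Schur indicators.

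## 2. Conventions and standard facts

We use the same quantum group as [G]. Let $\alpha_i$ be the simple roots, and normalize the invariant form so that short roots have squared length $2$. Put $d_i=(\alpha_i,\alpha_i)/2$ and $\alpha_i^\vee=\alpha_i/d_i$. The root lattice $Q$ is then even and is contained in the coroot lattice $Q^\vee$. Let $w_0$ be the longest element of the Weyl group $W$. The involutive isometry $\gamma\mapsto\gamma^*=-w_0\gamma$ permutes the simple roots, and we write $\alpha_i^*=\alpha_{i^*}$.

Put $v_i=v^{d_i}$ and $[n]_i=(v_i^n-v_i^{-n})/(v_i-v_i^{-1})$. The $\mathbb Q(v)$-algebra $U$ has generators $E_i$, $F_i$ and $K_\gamma$ for $\gamma\in Q^\vee$. Write $K_i=K_{\alpha_i}$, $E_i^{(n)}=E_i^n/[n]_i!$ and $F_i^{(n)}=F_i^n/[n]_i!$. The relations are
$$
K_0=1,\quad K_\gamma K_{\gamma'}=K_{\gamma+\gamma'},\quad
K_\gamma E_i=v^{(\gamma,\alpha_i)}E_iK_\gamma,\quad
K_\gamma F_i=v^{-(\gamma,\alpha_i)}F_iK_\gamma,
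$$
$$
[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{v_i-v_i^{-1}},\tag{1}
$$
and, for $i\ne j$,
$$
\sum(-1)^rE_i^{(r)}E_jE_i^{(s)}=0=\sum(-1)^rF_i^{(r)}F_jF_i^{(s)},
$$
where the sums run over $r+s=1-(\alpha_i^\vee,\alpha_j)$. The coproduct is
$$
\Delta K_\gamma=K_\gamma\otimes K_\gamma,\quad
\Delta E_i=E_i\otimes1+K_i\otimes E_i,\quad
\Delta F_i=1\otimes F_i+F_i\otimes K_i^{-1}.\tag{2}
$$

Let $A=\mathbb Z[v,v^{-1}]$. The $A$-subalgebra $U_A$ generated by all $E_i^{(n)}$, $F_i^{(n)}$ and $K_\gamma$ is a Hopf algebra, free over $A$. By definition $U_\zeta=\mathbb C\otimes_AU_A$, where $v\mapsto\zeta$.

We use two standard facts. Together they make up the construction of $\mathcal C(\mathfrak g,k)$.

**(F1) Highest weight modules** ([J, Chapter 5], [L, §19.3]). For each dominant weight $\lambda$ there is a simple $U$-module $V=V(\lambda)$ with a vector $x\neq0$ such that $E_ix=0$ and $K_\gamma x=v^{(\gamma,\lambda)}x$ for all $i,\gamma$. The pair $(V,x)$ is unique up to isomorphism, and $\operatorname{End}_U V=\mathbb Q(v)$. The character of $V$ is that of the simple $\mathfrak g$-module of highest weight $\lambda$.

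The lattice $V_A=U_Ax$ is spanned over $A$ by monomials in the $F_i^{(n)}$ applied to $x$. Hence it is finitely generated, it is the direct sum of its weight spaces, and its $\lambda$-weight space is $Ax$. The *Weyl module* is $V_\zeta(\lambda)=\mathbb C\otimes_AV_A$.

**(F2) The fusion category** ([AP], [BK, §3.3], [S]). Tilting modules form a full subcategory of the finite-dimensional $U_\zeta$-modules. It contains the trivial module and is closed under $\oplus$ and $\otimes$. Its quotient by the tensor ideal of negligible morphisms is the complex fusion category $\mathcal C=\mathcal C(\mathfrak g,k)$.

Let $\Lambda_k$ be the finite set of dominant weights of level at most $k$. For $\lambda\in\Lambda_k$, the module $V_\zeta(\lambda)$ is simple and tilting. These modules represent the simple objects of $\mathcal C$ without repetition.

## 3. Proof of Theorem 2

Write $a\mapsto\bar a$ for the automorphism of $\mathbb Q(v)$ with $\bar v=v^{-1}$. Over $\mathbb Q(v)$ or $A$, "semilinear" refers to this automorphism.

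**Lemma 3.** *There is a semilinear Hopf algebra involution $\sigma$ of $U$, preserving $U_A$, with*
$$
\sigma(E_i)=v_i^{-1}F_{i^*}K_{i^*},\qquad
\sigma(F_i)=v_i^{-1}E_{i^*}K_{i^*}^{-1},\qquad
\sigma(K_\gamma)=K_{\gamma^*}.
$$

*Proof.* The substitution
$$
\psi:\quad v\mapsto v^{-1},\quad E_i\mapsto F_{i^*},\quad F_i\mapsto E_{i^*},\quad K_\gamma\mapsto K_{\gamma^*}
$$
permutes the defining relations; in (1), both sides change sign. So it defines a semilinear ring endomorphism of $U$.

Grade $U$ by $Q$, with $\deg E_i=\alpha_i=-\deg F_i$ and $\deg K_\gamma=0$. Define a linear map $\tau$ by
$$
\tau(u)=v^{-(\beta,\beta)/2}\,uK_{-\beta}\qquad(\deg u=\beta).
$$
It is multiplicative, because $K_{-\beta}u'=v^{-(\beta,\beta')}u'K_{-\beta}$ when $\deg u'=\beta'$. Both $\psi$ and $\tau$ send the generators of $U_A$ into $U_A$, and $\sigma=\tau\psi$ is given by the stated formulas.

The rest is checked on generators, and is clear for $K_\gamma$. We have
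$$
\sigma^2(E_i)=v_i\,(v_i^{-1}E_iK_i^{-1})K_i=E_i,\qquad
\sigma^2(F_i)=v_i\,(v_i^{-1}F_iK_i)K_i^{-1}=F_i.
$$
By (2),
$$
\Delta(F_jK_j)=F_jK_j\otimes1+K_j\otimes F_jK_j,\qquad
\Delta(E_jK_j^{-1})=1\otimes E_jK_j^{-1}+E_jK_j^{-1}\otimes K_j^{-1}.
$$
Taking $j=i^*$ gives $\Delta\sigma=(\sigma\otimes\sigma)\Delta$. The counit is respected because it kills the $E_i$ and $F_i$ and sends $K_\gamma$ to $1$. By uniqueness of the antipode, $\sigma$ commutes with the antipode as well. ∎

**Lemma 4.** *For every dominant $\lambda$, there is an additive involution $J$ of $V=V(\lambda)$ that preserves $V_A$ and satisfies*
$$
J(um)=\sigma(u)J(m)\qquad(u\in U,\ m\in V).\tag{3}
$$

*Proof.* **Step 1: a lowest weight vector generates $V_A$.** Suppose that $z$ has weight $\mu\in W\lambda$ and $U_Az=V_A$, as holds for $z=x$. Suppose also that $n=(\mu,\alpha_i^\vee)>0$ for some $i$. Then $\mu+\alpha_i$ is longer than $\lambda$, so it is not a weight of $V$, and $E_iz=0$. Relation (1) gives
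$$
E_iF_i^{(r)}z=[n-r+1]_i\,F_i^{(r-1)}z\quad(r\geq1),\qquad\text{hence}\qquad E_i^{(n)}F_i^{(n)}z=z.
$$
Thus $F_i^{(n)}z$ also generates $V_A$, and it has the lower weight $\mu-n\alpha_i\in W\lambda$. Repeating this, we reach a vector $y$ of the antidominant weight $w_0\lambda$ with $U_Ay=V_A$. Since $w_0\lambda$ is the lowest weight, $F_iy=0$ for all $i$.

**Step 2: construction of $J$, with $J^2=\pm1$.** Let $V^\sigma$ be the additive group $V$ on which each $u\in U$, including each scalar, acts as $\sigma(u)$. This is a simple $U$-module. We have
$$
\sigma(E_i)y=0,\qquad
\sigma(K_\gamma)y=v^{(-w_0\gamma,\,w_0\lambda)}y=\sigma\big(v^{(\gamma,\lambda)}\big)y,
$$
so $y$ is a highest weight vector of weight $\lambda$ in $V^\sigma$. By (F1) there is an isomorphism $J:V\to V^\sigma$ with $Jx=y$. It satisfies (3), and $J(V_A)=\sigma(U_A)y=V_A$.

Since $\sigma^2=1$, the map $J^2$ is $U$-linear, so it is a scalar $c$. From $cV_A=V_A$ we get $cAx=Ax$. Hence $c$ is a unit of $A$, that is, $c=\pm v^r$ for some integer $r$. Since $J$ is semilinear and commutes with $J^2$, we have $\bar c=c$. Therefore $c=\pm1$.

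**Step 3: the sign.** We compute $c$ at $v=1$. Let $V_1=\mathbb R\otimes_AV_A$, where $v\mapsto1$. On this finite-dimensional real vector space every $K_\gamma$ is the identity, and $[E_i,F_j]$ acts in weight $\mu$ by $\delta_{ij}(\mu,\alpha_i^\vee)$. The map $J$ induces an $\mathbb R$-linear operator on $V_1$ with
$$
J^2=c,\qquad JE_i=F_{i^*}J,\qquad JF_i=E_{i^*}J.
$$
It suffices to find a line in $V_1$ preserved by $J$, since $c$ is then the square of a real number.

Write the sum of the positive coroots as $2\rho^\vee=\sum_i b_i\alpha_i^\vee$. Then $b_i=b_{i^*}>0$ and $(\alpha_i,2\rho^\vee)=2$. Let $h$ act in weight $\mu$ by $(\mu,2\rho^\vee)$, and put
$$
e=\sum_i\sqrt{b_i}\,E_i,\qquad f=\sum_i\sqrt{b_i}\,F_i.
$$
Then $[h,e]=2e$, $[h,f]=-2f$ and $[e,f]=h$. So $V_1$ is a representation of $\mathfrak{sl}_2(\mathbb R)$, and hence of $SL_2(\mathbb R)$.

The eigenspace of $h$ for its largest eigenvalue is the line $\mathbb Rx$. The matrices $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ are conjugate by a rotation, so $e+f$ is conjugate to $h$ on $V_1$. Its top eigenspace is therefore also a line. Since $Je=fJ$ and $Jf=eJ$, the operator $J$ commutes with $e+f$ and preserves that line. Thus $c=1$. ∎

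*Proof of Theorem 2.* Complex conjugation generates $\operatorname{Gal}(\mathbb L/\mathbb K)$ and sends $\zeta$ to $\zeta^{-1}$. Let $s$ be a conjugate-linear involution of an $\mathbb L$-vector space $M$, with fixed space $M^s$. Its $(-1)$-eigenspace is $(\zeta-\zeta^{-1})M^s$, so
$$
M=M^s\otimes_{\mathbb K}\mathbb L.\tag{4}
$$
It follows that the fixed space of $s\otimes s$ on $M\otimes_{\mathbb L}M$ is $M^s\otimes_{\mathbb K}M^s$.

For $a\in A$ we have $\bar a(\zeta)=\overline{a(\zeta)}$. Hence the formulas
$$
t\otimes u\mapsto\bar t\otimes\sigma(u),\qquad t\otimes m\mapsto\bar t\otimes J(m)
$$
define conjugate-linear involutions of $\mathbb L\otimes_AU_A$ and $\mathbb L\otimes_AV_A$. Let $H$ and $X_\lambda$ be their fixed spaces. By Lemma 3 and the previous paragraph, $H$ is a Hopf algebra over $\mathbb K$. By (3), $X_\lambda$ is an $H$-module. By (4),
$$
H\otimes_{\mathbb K}\mathbb C=U_\zeta,\qquad X_\lambda\otimes_{\mathbb K}\mathbb C=V_\zeta(\lambda).\qquad∎
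$$

## 4. Proof of Theorem 1

**Definition of the form.** Let $M,N$ be finite-dimensional $H$-modules, and write $M_{\mathbb C}=M\otimes_{\mathbb K}\mathbb C$. Commuting with $H$ is a system of linear equations with coefficients in $\mathbb K$, and $H$ spans $U_\zeta$. Therefore
$$
\operatorname{Hom}_H(M,N)\otimes_{\mathbb K}\mathbb C=\operatorname{Hom}_{U_\zeta}(M_{\mathbb C},N_{\mathbb C}).\tag{5}
$$

The objects of $\mathcal C_{\mathbb K}$ are the finite-dimensional $H$-modules $M$ for which $M_{\mathbb C}$ is tilting. They include $X_\lambda$ for $\lambda\in\Lambda_k$. For two such objects, abbreviate $\operatorname{Hom}_{\mathcal C}(M_{\mathbb C},N_{\mathbb C})$ to $\operatorname{Hom}_{\mathcal C}(M,N)$. Call an element of this space *rational* if it is the image of an $H$-module map. The morphisms of $\mathcal C_{\mathbb K}$ are the rational morphisms.

Rational morphisms are closed under composition, tensor product and $\mathbb K$-linear combination. They include the identities and the associativity and unit constraints, which are those of vector spaces. So $\mathcal C_{\mathbb K}$ is an additive $\mathbb K$-linear monoidal category, with a faithful monoidal functor to $\mathcal C$, and its unit has endomorphism algebra $\mathbb K$.

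By (5), (F2) and Schur's lemma:

* **(a)** The rational morphisms span $\operatorname{Hom}_{\mathcal C}(M,N)$ over $\mathbb C$.
* **(b)** For $\lambda,\mu\in\Lambda_k$, the space of rational morphisms $X_\lambda\to X_\mu$ is $\mathbb K\cdot\mathrm{id}$ if $\lambda=\mu$, and zero otherwise.

**Semisimplicity.** Fix an object $M$. Since $\mathcal C$ is semisimple, for each $\lambda\in\Lambda_k$ composition is a perfect pairing
$$
\operatorname{Hom}_{\mathcal C}(M,X_\lambda)\times\operatorname{Hom}_{\mathcal C}(X_\lambda,M)\longrightarrow\mathbb C.
$$
By (a), the two spaces have bases $(p_{\lambda,r})_r$ and $(j_{\lambda,r})_r$ consisting of rational morphisms. By (b), the invertible matrix of the pairing has entries in $\mathbb K$. Applying its inverse to the first basis, we may assume that the two rational bases are dual. Semisimplicity of $\mathcal C$ then gives
$$
p_{\lambda,r}\,j_{\mu,s}=\delta_{\lambda\mu}\delta_{rs}\,\mathrm{id},\qquad
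\sum_{\lambda,r}j_{\lambda,r}\,p_{\lambda,r}=\mathrm{id}_M.
$$
These are identities in $\mathcal C_{\mathbb K}$, and they exhibit $M$ there as a finite direct sum of objects $X_\lambda$.

Together with (b), this shows that $\mathcal C_{\mathbb K}$ is equivalent, as a linear category, to a product of $|\Lambda_k|$ copies of the category of finite-dimensional $\mathbb K$-vector spaces. So it is abelian, semisimple and split.

The monoidal functor $\mathcal C_{\mathbb K}\otimes_{\mathbb K}\mathbb C\to\mathcal C$ is bijective on morphisms between the $X_\lambda$, so it is fully faithful. It is essentially surjective by (F2). Hence it is a tensor equivalence, and no idempotent completion is needed.

**Rigidity.** Let $X=X_\lambda$ with $\lambda\in\Lambda_k$. Choose $\mu\in\Lambda_k$ so that $Y=X_\mu$ is a left dual of $X$ in $\mathcal C$, with structure maps $\mathrm{ev}$ and $\mathrm{coev}$. The spaces $\operatorname{Hom}_{\mathcal C}(Y\otimes X,\mathbf1)$ and $\operatorname{Hom}_{\mathcal C}(\mathbf1,X\otimes Y)$ are one-dimensional. By (a), there are $a,b\in\mathbb C^\times$ such that $a\,\mathrm{ev}$ and $b\,\mathrm{coev}$ are rational.

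Their zigzag composite on $X$ is $ab\cdot\mathrm{id}_X$, so $ab\in\mathbb K^\times$ by (b). Thus $a\,\mathrm{ev}$ and $a^{-1}\mathrm{coev}$ are both rational, and they satisfy both zigzag identities. The same argument gives right duals, and duals of direct sums follow. Hence $\mathcal C_{\mathbb K}$ is a split $\mathbb K$-form of $\mathcal C$.

**Conjugates and real forms.** Let $g$ be a field automorphism of $\mathbb C$. The $g$-conjugate of $\mathcal C$ is obtained by changing scalars along $g$. Since $\mathbb K/\mathbb Q$ is Galois, $g(\mathbb K)=\mathbb K$. So changing scalars in $\mathcal C_{\mathbb K}$ along $g|_{\mathbb K}$ gives a split $\mathbb K$-form of that conjugate. Finally, extending scalars along $\mathbb K\subset\mathbb R$ turns each split $\mathbb K$-form into a split real form. ∎

## 5. Comparison with the earlier proof

The smallest example shows the difference between the two involutions. Let $\mathfrak g=\mathfrak{sl}_2$, and let $V(\lambda)$ be two-dimensional, with basis $x$ and $y=F_1x$. Then $J$ exchanges $x$ and $y$, so
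$$
X_\lambda=\{tx+\bar ty\mid t\in\mathbb L\}\cong\mathbb L.
$$
The element $K_1\in H$ acts as multiplication by $\zeta$. This is a rotation, with no eigenvector over $\mathbb K$. The bar involution preserves weight spaces but not the coproduct. Ours preserves the coproduct but not the weight spaces, which play no role in Section 4.

The table shows what this change does to each step of the proof.

| Step | In [G] | Here |
|---|---|---|
| Compatibility with $\otimes$ | The quasi-$R$-matrix, its intertwining, cocycle and inversion identities, and its integrality (Lemma 3.2, Proposition 3.3) | A check on generators (Lemma 3) |
| Involutions on simple objects | The bar on Weyl modules (Lemma 3.5) | Lemma 4 |
| Stability of tilting modules and negligible morphisms | Weyl filtrations and the classification of indecomposable tilting modules (Lemma 3.4) | Not needed |
| Semisimplification over a number field | Pivotal traces, base change of the negligible ideal, Karoubi envelope and Jacobson radicals (Proposition 3.6) | A choice of dual bases |
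| Descent from $\mathbb L$ to $\mathbb K$ | Framed equivalences and categorical descent (Propositions 2.3–2.5, using [EG]) | The eigenspace decomposition (4) |

Only the second step asks for more than it does in [G], because the equality $J^2=1$ needs the argument of Lemma 4.

Section 3 works unchanged for every root of unity $\zeta\neq\pm1$, and Section 4 uses only Theorem 2 and (F2). So the same proof gives a split form over $\mathbb Q(\zeta+\zeta^{-1})$ at any such root of unity for which (F2) holds with some finite set of dominant weights in place of $\Lambda_k$.
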